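\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\bf C}}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\HH}{{\cal H}}
\newcommand{\hR}{\hat R}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\heading}[1]{\bigskip\begin{center}{\bf #1}\end{center}\medskip}
\newcommand{\st}[1]{\medskip{\bf #1.}}

\begin{document}
\title{PERTURBATIONS OF FREDHOLM n-TUPLES AND ALGEBRAIC CURVES\thanks{
AMS Subj. Classif.: 47A13, 47A53, 47A55, 47B06. Words and phrases:
Fredholm n-tuple, finite rank perturbation, Taylor spectrum, algebraic curve.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the commuting Fredholm pairs on a Banach space that have an
invertible commuting perturbation of finite rank. We also prove that two
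commuting n-tuples which differ by finite rank operators have the same Taylor
spectrum outside an algebraic curve. A compact perturbation that removes a
$d$-dimensional part of the spectrum, $d\ge2$, has approximation numbers at least
$\exp(-Cj^{1/(d-1)})$, and this rate is sharp.
\end{abstract}

\heading{INTRODUCTION}

The index of a Fredholm operator tells whether it has an invertible perturbation
of finite rank. Curto [1] asked whether the index plays the same role for
commuting pairs, for either finite rank or compact perturbations. Here and below
the perturbed tuple is required to commute. Gelca [4] showed that it does not.
If $\ind(T_1,\dots,T_n)\ne0$ and $p$ is a polynomial with $p(0)=0$, then
$(T_1,\dots,T_n,p(T))$ has index zero but no invertible finite rank perturbation.
On a Hilbert space, $(T_1,0)$ has no invertible compact perturbation if
$\ind T_1\ne0$. More examples are given in [5]. What remains of the question is to
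find the tuples that {\em can} be made invertible. We solve this problem for finite
rank perturbations of pairs, on an arbitrary Banach space.

Much is known about the local structure of a Fredholm tuple. Near the origin its
spectrum is an analytic set carrying coherent sheaves, which govern index formulas
and the growth of Koszul cohomology [2], [3], [6], [8]. Algebraic curves appear in a
different part of the subject, Liv\v sic's theory of commuting operators with
imaginary parts of finite rank [9]. Our Theorem 1.1 is a relative of his
Cayley--Hamilton theorem. We know of no earlier necessary and sufficient condition
for the finite rank problem.

In the first part we prove, for every $n$, that a finite rank perturbation can change
the Taylor spectrum only along an algebraic curve. The second and third parts
contain the main result. A Fredholm pair $T$ on $X$ has an invertible finite rank
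perturbation if and only if $\ind T=0$ and both $T$ and $T^*$ have the following
properties.
\begin{itemize}
\item[(A)] $X=\ker p(T)+T_1X+T_2X$ for some nonzero polynomial $p$.
\item[(B)] The operator $g(T)|\ker f(T)$ has index zero whenever $f$ and $g$ are
relatively prime polynomials whose only common zero in a fixed large bidisk is the
origin.
\end{itemize}
The operators in (B) are automatically Fredholm. For the pair $(T_1,0)$, the
choice $f=z_2$, $g=z_1$ gives Gelca's obstruction.

In the fourth part we find the exact size a compact perturbation must have in order
to remove spectrum of dimension $d\ge2$. This is a quantitative form of the argument
with powers used in [4]. We do not obtain a criterion for compact perturbations, and
for $n\ge3$ our condition on finite rank perturbations is only necessary.

\heading{1. FINITE RANK PERTURBATIONS}

Let $R=\C[z_1,\dots,z_n]$, $n\ge2$, and $\m=(z_1,\dots,z_n)$. A commuting n-tuple $T$
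of linear maps on a vector space $Y$ makes $Y$ an $R$-module. We write $H^p(T)$ or
$H^p(Y)$, $0\le p\le n$, for the cohomology of its Koszul complex [10]. Thus $H^0(Y)$
is the joint kernel and $H^n(Y)=Y/\m Y$. The tuple, or the module, is {\em invertible}
if all these spaces vanish and {\em Fredholm} if they are finite dimensional; its index
is then $\sum(-1)^p\dim H^p(Y)$. We use these terms also for modules with no topology.
The letter $X$ denotes a complex Banach space, operators on $X$ are bounded, and
$\sigma(T)$ is the set of $\lambda\in\C^n$ for which $T-\lambda$ is not invertible.

We use the following standard facts (see [3], [10]). A short exact sequence of modules
gives a long exact sequence in cohomology. So if two of its terms are Fredholm, or
invertible, the third is too, and the index is additive. A polynomial $f$ acts on
$H^p(Y)$ as the scalar $f(0)$. If $S$ commutes with $T$, there is an exact sequence
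\begin{equation}
\cdots\to H^{p-1}(T)\stackrel{S}{\to}H^{p-1}(T)\to H^p(T,S)\to H^p(T)
\stackrel{S}{\to}H^p(T)\to\cdots
\end{equation}
The Koszul complex of $T-z$ on $R\otimes_{\C}Y$ is a free resolution of $Y$. Finite
rank perturbations preserve the Fredholm property and the index. The adjoint of a
Fredholm (invertible) tuple on $X$ is Fredholm (invertible). Finally, if the range of an
operator between Banach spaces has finite codimension, it is closed.

\st{Lemma 1.1} Let $T$ and $T'$ be commuting n-tuples on $X$ such that each
$F_i=T_i'-T_i$ has finite rank. There is an ideal $I\subset R$, with zero set of dimension
at most one, such that for every $p\in I$ some finite rank perturbation $\Phi$ of $p(T)$
satisfies $T_i\Phi=\Phi T_i'$ for all $i$.

{\bf Proof.} The maps $\delta_i(A)=T_iA-AT_i'$ commute and preserve the space
$X\otimes_\C X^*$ of finite rank operators. Make $X$ a module by $T$ and $X^*$ a module by
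$T'^*$. The Koszul complex of $\delta$ on $X\otimes_\C X^*$ is obtained by tensoring the
above resolution of $X$ with $X^*$. Its first cohomology is therefore
$\Tor^R_{n-1}(X,X^*)$, and $p\in R$ acts on it by left multiplication by $p(T)$.

Since $F_i=-\delta_i(1)$, the tuple $F$ is a cocycle. Let $I$ be the annihilator of its
class. If a prime $\mathfrak q$ has height less than $n-1$, then $R_{\mathfrak q}$ has global
dimension less than $n-1$. So $\Tor^R_{n-1}(X,X^*)_{\mathfrak q}=0$ and
$I\not\subset\mathfrak q$. Hence the zero set of $I$ has dimension at most one.

For $p\in I$ there is a finite rank operator $A$ with $p(T)F_i=\delta_i(A)$ for all $i$. As
$\delta_i(p(T))=-p(T)F_i$, we can take $\Phi=p(T)+A$.

\st{Theorem 1.1} Let $T$ and $T'$ be commuting n-tuples on $X$ that differ by finite rank
operators. There is an algebraic set $Z\subset\C^n$ of dimension at most one with the
following property. For every $\lambda\notin Z$ there are a polynomial $p$ with
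$p(\lambda)\ne0$ and finite rank perturbations $\Phi,\Psi$ of $p(T)$ such that
\[
T_i\Phi=\Phi T'_i,\qquad T'_i\Psi=\Psi T_i,\qquad
\Phi\Psi=p(T)^2,\qquad\Psi\Phi=p(T')^2 .
\]
In particular $T-\lambda$ and $T'-\lambda$ have isomorphic Koszul cohomology for
$\lambda\notin Z$, and $\sigma(T)\setminus Z=\sigma(T')\setminus Z$.

{\bf Proof.} Apply Lemma 1.1 to $(T,T')$ and to $(T',T)$, and let $p_1,\dots,p_r$ generate
the intersection of the two ideals. Each $p_k$ gives intertwiners $\Phi_k$ and $\Psi_k$.
The operators $\Phi_k\Psi_k-p_k(T)^2$ and $\Psi_k\Phi_k-p_k(T')^2$ have finite rank and
commute with $T$ and $T'$ respectively. Their ranges are finite dimensional modules, so
they are all annihilated by one ideal $J$ with finite zero set. Let $Z$ be the union of
this finite set and the common zero set of the $p_k$.

If $\lambda\notin Z$, choose $k$ and $q\in J$ with $p_k(\lambda)q(\lambda)\ne0$. Then
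$p=qp_k$, $\Phi=q(T)\Phi_k$ and $\Psi=q(T')\Psi_k$ have the required properties. On the
cohomology of $T-\lambda$ and $T'-\lambda$, the compositions of $\Phi$ and $\Psi$ act as
$p(\lambda)^2\ne0$. This proves the theorem.

\st{Corollary 1.1} If $T$ has an invertible finite rank perturbation, then near the origin
$\sigma(T)$ is contained in an algebraic curve.
\medskip

Every irreducible algebraic curve occurs in Theorem 1.1. Its coordinate ring is free of
finite rank over $\C[w]$ for a suitable linear form $w$, and the $z_i$ act on it by commuting
polynomial matrices $Z_i(w)$. Let $L$ be the bilateral shift, $Le_k=e_{k+1}$, and let $V$
agree with $L$ except that $Ve_{-1}=0$. The tuples $T=(Z_i(V))$ and $T'=(Z_i(L))$ differ by
finite rank operators. A point $\lambda$ of the curve with $|w(\lambda)|<1$ is a joint
eigenvalue of $T$. It is not in $\sigma(T')$, because $w(T')$ is unitary.

\heading{2. THE INDEX ON A KERNEL}

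In this section and the next $n=2$. Put $\hR=\C[[z_1,z_2]]$. For a module $Y$ and $f\in R$,
let $Y[f]$ be the kernel of $f$ on $Y$.

If the pair $T$ defines the module $Y$, it acts coefficientwise on the space $Y[[z]]$ of
formal power series. Let $\HH_i(Y)$ be the cohomology in degree $2-i$ of the Koszul complex
of $T-z$ on $Y[[z]]$. These are formal versions of the sheaves in [3], [8]. They are
$\hR$-modules on which $f(T)$ acts as $f(z)$, and a short exact sequence of modules gives a
long exact sequence of them. The constant series define an $R$-linear map
$\eta:Y\to\HH_0(Y)$.

\st{Lemma 2.1} Let $Y$ be a Fredholm module and $h_i=\dim H^{2-i}(Y)$.

(a) The $\HH_i(Y)$ are the homology modules of a complex
$0\to\hR^{h_2}\to\hR^{h_1}\to\hR^{h_0}\to0$ whose differentials vanish at the origin. So they
are finitely generated, $\ind Y=0$ if they are all torsion modules, and $Y$ is invertible if
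they are all zero.

(b) The map $\eta$ induces isomorphisms $Y/\m^kY\cong\HH_0(Y)/\m^k\HH_0(Y)$.

(c) If $Y$ is finitely generated, then $\HH_0(Y)=\hat Y:=\hR\otimes_RY$ and
$\HH_1(Y)=\HH_2(Y)=0$.

(d) If $H^0(Y)=0$, $\ind Y=0$ and $\HH_0(Y)$ is a torsion module, then
$\HH_1(Y)=\HH_2(Y)=0$.

{\bf Proof.} As a complex of vector spaces, the Koszul complex of $T$ is the direct sum of
its cohomology and of identity maps $W\to W$. When $T$ is replaced by $T-z$, each identity
block becomes a power series with constant term $1$, which is invertible on $W[[z]]$.
Cancelling these blocks by Gaussian elimination leaves the complex in (a). If that complex
is exact, it is zero by Nakayama's lemma.

For (b), note that $\HH_0(Y)/\m^k\HH_0(Y)$ is the quotient of $Y\otimes_\C R/\m^k$ by the
ranges of the $T_i-z_i$. Statement (c) holds for $Y=R$ by (a). It follows in general by taking
a finite free resolution, since $\hR$ is flat over $R$. In (d) the complex in (a) reduces to
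a square matrix with torsion cokernel, and such a matrix is injective.
\medskip

From now on $T$ is a Fredholm pair on $X$. Fix $\rho>\max\|T_i\|$ and let
$\Delta=\{|z_1|\le\rho,\ |z_2|\le\rho\}$. Call a pair of polynomials $(f,g)$ {\em admissible}
if they are relatively prime and their common zero set in $\Delta$ is $\{0\}$. These are the
pairs in condition (B).

\st{Lemma 2.2} Let $(f,g)$ be admissible. On each of $X[f]$ and $X/fX$, the kernel and the
cokernel of $g$ are finite dimensional and are annihilated by a power of $\m$. If $\ind T=0$,
then $g$ has the same index on $X[f]$ and on $X/fX$. Both modules are Fredholm.

{\bf Proof.} Since $f,g$ is a regular sequence, the cohomology of the pair $(f(T),g(T))$ is
$\Tor^R(R/(f,g),X)$. The ring $R/(f,g)$ is a direct sum of local rings of finite length.
Those at points outside $\Delta$ contribute nothing. The one at the origin has all its
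composition factors equal to $R/\m$. So the cohomology is finite dimensional and annihilated
by a power of $\m$, and its Euler characteristic is a multiple of $\ind T$. The first two
assertions now follow from (1).

Let $Y$ be either module. As $g$ is Fredholm on $Y$, (1) shows that the triple $(z_1,z_2,g)$
is Fredholm on $Y$. Since $g(0)=0$, it also shows that $H^p(Y)$ is a quotient of the
cohomology of this triple.

\st{Lemma 2.3} Let $s\in\m$ be a squarefree polynomial, and let $g_0\in\m$ be a polynomial
having no common factor with $s$ in $\hR$. There is a polynomial $g$ such that $(s,g)$ is
admissible and $(s,g)\hR=(s,g_0)\hR$.

{\bf Proof.} The curve $C=\{s=0\}$ is a Stein space with the homotopy type of a graph, so
$H^1(C,{\cal O}^*)\cong H^2(C,{\bf Z})=0$. Hence the Cartier divisor given by $g_0$ near the
origin and by $1$ elsewhere is the divisor of a holomorphic function on $C$. This function
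extends to an entire function $G$ on $\C^2$. Thus $G$ has no zero on $C\setminus\{0\}$, and
$(s,G)\hR=(s,g_0)\hR$.

Let $g$ be a Taylor polynomial of $G$ of high degree. The ideal $(s,G)\hR$ contains a power of
$\m$, so it equals $(s,g)\hR$ by Nakayama's lemma. On each parametrized branch of $C$ at the
origin, $g$ and $G$ vanish to the same order. By Rouch\'e's theorem $g$ has no other zero on
$C$ in a fixed neighborhood of the origin. By locally uniform convergence it has no zero on the
rest of $C\cap\Delta$, and it vanishes identically on no component of $C$. This proves the
lemma.
\medskip

Taking for $g_0$ a generic linear form, we see that every nonzero $f\in\m$ belongs to an
admissible pair.

Let $s\in\m$ be squarefree. The curve $s=0$ has isolated singularities, so $s$ has no repeated
factor in $\hR$. We call the ideals $\p\subset\hR$ generated by its prime factors the
{\em branches} of $s$. Each $\hR_\p$ is a discrete valuation ring with uniformizer $s$. For a
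Fredholm module $Y$ annihilated by a power of $s$, put
\[
\chi_\p(Y)=\sum_i(-1)^i\operatorname{length}\HH_i(Y)_\p .
\]
This number is additive in short exact sequences.

\st{Lemma 2.4} Let $f$ be a power of $s$. If $g$ has index zero on $X[f]$ whenever $(f,g)$ is
admissible, then $\chi_\p(X[f])=0$ for every branch $\p$.

{\bf Proof.} Let $(f,g)$ be admissible and put $v_\p(g)=\dim\hR/(\p,g)$. For a finitely
generated $\hR/(f)$-module $N$ we have
\[
\dim N/gN-\dim N[g]=\sum_\p v_\p(g)\operatorname{length}N_\p ,
\]
since both sides are additive and they agree for $N=\hR/\p$ and $N=\C$.

Let $Y=X[f]$, and consider the mapping cone of $g(T)$ on the complex defining $\HH_*(Y)$.
Its Euler characteristic can be computed from the kernels and cokernels of $g$ on the
$\HH_i(Y)$. It can also be computed from $\HH_*(Y[g])$ and $\HH_*(Y/gY)$, which by
Lemmas 2.2 and 2.1(c) are just $Y[g]$ and $Y/gY$. This gives
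\begin{equation}
\sum_\p v_\p(g)\chi_\p(Y)=-\ind(g|Y)=0 .
\end{equation}

Fix a branch $\p=(\pi)$ and choose polynomials $g_k\notin\p$ with $g_k\equiv\pi$ modulo
$\m^k\hR$. Then $v_\p(g_k)\ge k$, while on every other branch $\mathfrak q$ we have
$v_{\mathfrak q}(g_k)=v_{\mathfrak q}(\pi)$ for large $k$. By Lemma 2.3 these values are
attained by admissible pairs. Letting $k\to\infty$ in (2) gives $\chi_\p(Y)=0$.
\medskip

The range of $f(T)$ need not be closed. The next lemma shows that this does no harm when (B)
holds for both $T$ and $T^*$.

\st{Lemma 2.5} Suppose that $\ind T=0$, that $(f,g)$ is admissible, and that $g$ has index
zero on $X[f]$ and on $X^*[f]$. Then the functionals in $X^*[f]$ separate the points of
$H^0(X/fX)$.

{\bf Proof.} By Lemma 2.2, $g$ has index zero on $X/fX$. It also has index zero on
$X/\overline{fX}$, whose dual is $X^*[f]$. So $g$ is Fredholm of index zero on
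$D=\overline{fX}/fX$. The subspace $g\overline{fX}+fX$ of $\overline{fX}$ is an operator range
of finite codimension, hence closed. It is also dense. Therefore $g$ is surjective on $D$, and
so injective. Since $g$ annihilates $H^0(X/fX)$, this space meets $D$ only in zero, and the
Hahn--Banach theorem completes the proof.

\heading{3. THE MAIN THEOREM}

We begin with the necessity of the conditions.

\st{Lemma 3.1} If $T$ has an invertible finite rank perturbation $T'$, then $T$ satisfies (A)
and (B).

{\bf Proof.} Let $X'$ be the module defined by $T'$, and let $(f,g)$ be admissible. The space
$W=X[f]\cap X'[f]$ has finite codimension in both $X[f]$ and $X'[f]$. The operators $g(T)$ and
$g(T')$ agree on a subspace of finite codimension in $W$, and they map it into $W$. So $g$ has
the same index on $X[f]$ and on $X'[f]$.

The spectral subspace of $T_i'$ for the set $|z|>\rho$ is finite dimensional. Hence $X'$ is the
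direct sum of a finite dimensional module and a closed submodule with spectrum in
$\Delta\setminus\{0\}$. On the latter, the pair $(f(T'),g(T'))$ is invertible by the spectral
mapping theorem [11], so by (1) $g$ is bijective on the kernel of $f$. This proves (B).

For (A), let $X_t$ and $X'_t$ be the torsion submodules of $X$ and $X'$. If $0\ne f\in\m$,
choose $g$ so that $(f,g)$ is admissible for a bidisk containing $\sigma(T')$. Then $g$ is
bijective on $X'[f]$ and $g(0)=0$, so $X'[f]$ is invertible. It follows that the directed union
$X'_t$ is invertible, and so is $Y'=X'/X'_t$. Regard $Y'$ as a submodule of
$X'\otimes_R\C(z_1,z_2)$.

Take $p\ne0$, $\Phi$ and $\Psi$ from Theorem 1.1, and let $Y$ be the image of the module map
$x\mapsto\Psi x\otimes p^{-1}$. Since $\Phi\Psi=p(T)^2$, the kernel of this map is $X_t$. Since
$\Psi-p(T')$ has finite rank, the map agrees with $x\mapsto x\otimes1$ on a subspace of finite
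codimension. So $Y$ and $Y'$ have finite codimension in $S=Y+Y'$.

A finite dimensional module is invertible as soon as its $H^0$ or its $H^2$ vanishes. Now
$H^0(S/Y')\cong H^0(S)=0$, because $S$ is torsion free. So $S/Y'$ and $S$ are invertible. Then
$H^2(S/Y)=0$, so $S/Y$ and $Y$ are invertible. In particular $Y=\m Y$, that is, $X=X_t+\m X$.
As $X/\m X$ is finite dimensional, finitely many torsion vectors suffice, and (A) follows.
\medskip

For the converse we enlarge $X$ by a finitely generated module $M$ supported on a curve, and
then divide by another copy of $M$. In the next three lemmas we assume that $\ind T=0$, that
$T$ and $T^*$ satisfy (A) with $p=s^t$, where $s\in\m$ is squarefree, and that they satisfy (B)
for $f\in{\cal S}=\{s,s^2,\dots,s^t\}$.

By (A) for $T^*$, the functionals in $X^*[p]$ separate the points of $H^0(X)$. Using also
Lemmas 2.2 and 2.5, choose finitely many $f_\nu\in{\cal S}$ and $\varphi_\nu\in X^*[f_\nu]$
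such that
\begin{itemize}
\item for each $f\in{\cal S}$, the $\varphi_\nu$ with $f_\nu=f$ separate the points of
$H^0(X/fX)$;
\item the $\varphi_\nu$ with $f_\nu=p$ separate the points of $H^0(X)$.
\end{itemize}
Put $M=\bigoplus_\nu R/(f_\nu)$. Fix a linear form $w$ such that $s$ is monic, up to a constant,
in a complementary coordinate. Each $R/(s^j)$ is then free of finite rank over $\C[w]$. In
particular it has no nonzero finite dimensional submodule.

Choose polynomials $a_\nu,b_\nu$ with
\[
f_\nu(z)-f_\nu(\zeta)=(z_1-\zeta_1)a_\nu(z,\zeta)+(z_2-\zeta_2)b_\nu(z,\zeta),
\]
and define $\Gamma_1,\Gamma_2:X\to M$ by
\[
(\Gamma_1x)_\nu=\varphi_\nu(b_\nu(z,T)x),\qquad
(\Gamma_2x)_\nu=-\varphi_\nu(a_\nu(z,T)x),
\]
where $\varphi_\nu$ is applied to each coefficient. These are bounded maps into a finite
dimensional subspace of $M$. On $E=X\oplus M$ put
\begin{equation}
z_i\cdot(x,u)=(T_ix,\ z_iu+\Gamma_ix),\qquad i=1,2 .
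\end{equation}
The $\nu$-th component of the commutator of these two maps is
$\varphi_\nu(f_\nu(T)x)-f_\nu(z)\varphi_\nu(x)$, which is zero in $R/(f_\nu)$. So $E$ is a
module, and $0\to M\to E\to X\to0$ is exact. Hence $E$ is Fredholm of index zero.

\st{Lemma 3.2} For $f\in{\cal S}$ the sequences
\[
0\to M[f]\to E[f]\to X[f]\to0,\qquad 0\to M/fM\to E/fE\to X/fX\to0
\]
are exact. Moreover $H^0(E/fE)=0$ and $H^0(E)=0$.

{\bf Proof.} We have $f\cdot(x,u)=(f(T)x,fu+\Lambda x)$, where $\Lambda$ has finite rank. The
connecting map $X[f]\to M/fM$ of the snake lemma is a module map induced by $\Lambda$. Its image
is a finite dimensional submodule of a sum of modules $R/(s^j)$, so it is zero. This gives the two
sequences.

Let $f_\nu=f$. The $\nu$-th component of $\Gamma_i$ vanishes on $fX$. Since $f$ commutes with
$z_i$ on $E$, it follows that $\Lambda_\nu T_i=z_i\Lambda_\nu$. So $\Lambda_\nu$ is a module map
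of finite rank into $R/(f)$, and $\Lambda_\nu=0$. Thus all elements of $fE$ have $\nu$-th
component zero.

Suppose that $z_i\cdot(x,u)\in fE$ for $i=1,2$. Then $T_ix\in fX$. Put $c=\varphi_\nu(x)$,
$a=a_\nu(z,0)$ and $b=b_\nu(z,0)$, so that $f=z_1a+z_2b$. Representing $u_\nu$ by a polynomial,
we get from (3)
\[
z_1u_\nu+cb=r_1f,\qquad z_2u_\nu-ca=r_2f
\]
with $r_1,r_2\in R$. Eliminating $u_\nu$ gives $cf=(z_2r_1-z_1r_2)f$, so $c=0$. This holds for
every $\nu$ with $f_\nu=f$, hence $x\in fX$. The class of $(x,u)$ therefore lies in
$H^0(M/fM)=0$.

If $(x,u)\in H^0(E)$, the same computation with $f=p$ shows that $\varphi_\nu(x)=0$ whenever
$f_\nu=p$. So $x=0$, and $u\in H^0(M)=0$.
\medskip

Put $G=\HH_0(E)$. Call a module map $\psi:M\to E$ {\em good} if the induced map
$\hat\psi:\hat M\to G$ has finite dimensional cokernel.

\st{Lemma 3.3} (a) There are a module map $\psi_0:M\to E$ and an integer $k$ such that
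$q\psi_0+w^ke$ is good for all $q\in R$ with $q(0)\ne0$ and all $e\in\End_R(M)$.

(b) If $\psi$ is good and injective and $X'=E/\psi(M)$, then for some $l$ the submodule $\m^lX'$
is invertible and has finite codimension.

{\bf Proof.} By (A) and Lemma 3.2, $E=E[p]+\m E$. By Lemma 2.1(b) and Nakayama's lemma,
$\eta(E[p])$ generates $G$, so $pG=0$.

Let $f\in{\cal S}$. The modules $E[f]$, $fE$ and $E/fE$ are Fredholm by Lemmas 2.2 and 3.2. By
Lemma 2.1(d), $\HH_1$ and $\HH_2$ vanish on $E$ and on $E/fE$. The sequence
$0\to fE\to E\to E/fE\to0$ then shows that they vanish on $fE$, and that $\HH_0(fE)$ embeds in $G$.
From the sequence $0\to E[f]\to E\to fE\to0$ we obtain
\begin{equation}
\HH_0(E[f])=G[f],\qquad\HH_1(E[f])=\HH_2(E[f])=0 .
\end{equation}
By Lemmas 3.2 and 2.4, for every branch $\p$,
\[
\operatorname{length}G[f]_\p=\chi_\p(E[f])=\chi_\p(M[f])+\chi_\p(X[f])
=\operatorname{length}\hat M[f]_\p .
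\]
A finitely generated module over $\hR_\p$ annihilated by $s^t$ is determined by the lengths of the
kernels of $s,\dots,s^t$. Hence $G_\p\cong\hat M_\p$ for every $\p$.

The total ring of fractions of $\hR/(p)$ is the product of its localizations at the branches.
Clearing denominators, we get a map $\theta:\hat M\to G$ which is an isomorphism at every branch.
Its cokernel is finite dimensional, so $\m^{k-1}G\subset\theta(\hat M)$ for some $k\ge1$.

The generator of the $\nu$-th summand is sent by $\theta$ into $G[f_\nu]$. By (4) and
Lemma 2.1(b), its image is congruent modulo $\m^kG$ to $\eta(y_\nu)$ for some $y_\nu\in E[f_\nu]$.
Let $\psi_0$ send this generator to $y_\nu$. For $\psi=q\psi_0+w^ke$ we have
$\hat\psi\equiv q\theta$ modulo $\m^kG$, and $q$ is a unit of $\hR$. So the cokernel $N$ of
$\hat\psi$ satisfies $\m^{k-1}N=\m^kN$. By Nakayama's lemma $\m^{k-1}N=0$, which proves (a).

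If $\psi$ is good, then $\hat\psi$ is surjective at every branch, hence bijective there, since the
lengths are equal. Its kernel is thus finite dimensional, and it is zero because $w$ is injective
on $\hat M$. The sequence $0\to M\to E\to X'\to0$ now shows that $\HH_1(X')=\HH_2(X')=0$ and that
$\HH_0(X')$ is finite dimensional. Choose $l$ with $\m^l\HH_0(X')=0$. By Lemma 2.1(b),(c), the map
$X'\to X'/\m^lX'$ induces isomorphisms on all $\HH_i$. So $\m^lX'$ is invertible by Lemma 2.1(a).
\medskip

It remains to identify $E/\psi(M)$ with a Banach space. The point of the next lemma is that $M_0$
does not depend on $\psi_1$.

\st{Lemma 3.4} Given $k$, there is a finite dimensional subspace $M_0\subset M$ with the following
property. For every module map $\psi_1:M\to E$ there is $e\in\End_R(M)$ such that
$\psi=\psi_1+w^ke$ is injective and $\psi(M)$ is a linear complement of $X\oplus M_0$ in $E$. The
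resulting module structure on $X\oplus M_0\cong E/\psi(M)$ is given by a bounded finite rank
perturbation of $T\oplus0$.

{\bf Proof.} Identify $M$ with $\C[w]^r$, so that the $z_i$ act by polynomial matrices $Z_i$. Let
$\gamma$ bound the degrees of the $Z_i$ and of all vectors in the ranges of the $\Gamma_i$.

Write a module map $M\to E$ as $u\mapsto(\alpha u,Bu)$. By (3), $BZ_i-Z_iB=\Gamma_i\alpha$. In
particular the values of $Bw-wB$ have degree at most $\gamma$. Let $B_0$ be the polynomial matrix
that agrees with $B$ on constant vectors. By induction on the degree,
\begin{equation}
\deg(Bu-B_0u)\le\deg u+\gamma .
\end{equation}
For constant $u$ we have $[B_0,Z_i]u=(B_0-B)Z_iu+\Gamma_i\alpha u$. So $B_0$ belongs to the space
${\cal V}$ of polynomial matrices whose commutators with $Z_1$ and $Z_2$ have degree at most
$2\gamma$.

The space $\End_R(M)$, where both commutators vanish, has finite codimension in ${\cal V}$. It is
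finitely generated over $\C[w]$, so $w^k\End_R(M)$ has finite codimension in ${\cal V}$ as well.
Choose $N>\max(\gamma,k)$ such that every element of ${\cal V}$ is congruent modulo $w^k\End_R(M)$
to a matrix of degree less than $N$. Let $M_0$ consist of the vectors of degree less than $N$.

Since $w^N\cdot1\in w^k\End_R(M)$, we can choose $e$ so that the matrix $B_0$ of
$\psi=\psi_1+w^ke$ is $w^N\cdot1$ plus terms of lower degree. By (5), $Bu$ has the same leading term
as $w^Nu$. Hence $B$ is injective and $M=M_0\oplus B(M)$. So $\psi$ is injective and
$E=(X\oplus M_0)\oplus\psi(M)$.

For $(x,u)\in X\oplus M_0$, the element $z_i\cdot(x,u)$ is the sum of $(T_ix,0)$ and
$(0,z_iu+\Gamma_ix)$. The second term depends continuously on $(x,u)$ and lies in a fixed finite
dimensional space. Projecting along $\psi(M)$ gives the last assertion.

\st{Theorem 3.1} Let $T=(T_1,T_2)$ be a commuting Fredholm pair on a Banach space $X$. There are
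finite rank operators $F_1,F_2$ such that $(T_1+F_1,T_2+F_2)$ is commuting and invertible if and
only if $\ind T=0$ and both $T$ and $T^*$ satisfy (A) and (B).

If both satisfy (A) with $p=s^t$, where $s$ is squarefree and $s(0)=0$, it is enough to check (B)
for $f=s,\dots,s^t$.

{\bf Proof.} Necessity follows from the invariance of the index and from Lemma 3.1, applied to $T$
and $T^*$. For the converse, note that (A) persists when $p$ is replaced by a nonzero multiple. So
we may assume that $p=s^t$ for both pairs, and Lemmas 3.2--3.4 apply.

We shall find an integer $c\ge0$, a commuting finite rank perturbation $T'$ of $T\oplus0$ on
$X'=X\oplus\C^c$, and a closed invertible submodule $X_1\subset X'$ of finite codimension $c'\ge c$.
This is enough. Indeed, $X\cap X_1$ has the same finite codimension in $X$ and in
$X_1\oplus\C^{c'-c}$, so its identity map extends to an isomorphism of these two spaces. Use it to
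carry the pair $(T'|X_1)\oplus(1,1)$ over to $X$. The result is commuting and invertible, and it
agrees with $T$ on a subspace of finite codimension.

If $\HH_0(X)$ is finite dimensional, the inclusion $M\subset E$ is good. By Lemma 3.3(b) we can take
$c=0$, $T'=T$ and $X_1=\m^lX$, which is closed because it is an operator range of finite codimension.

Suppose that $\HH_0(X)$ is infinite dimensional. We claim that $T^*$ has infinitely many joint
eigenvalues. Since $\HH_0(X)$ is a quotient of $G$, it is annihilated by $p$. By Lemma 2.1(b), $\m^jX$
contains $pX$ and its codimension tends to infinity. Choose $g$ with $(p,g)$ admissible, and let $A$ be
the Fredholm operator $g(T^*)|X^*[p]$. The annihilator of $\m^jX$ lies in $\ker A^j$, so
$\dim\ker A^j\to\infty$. Hence $\ker A$ has nonzero intersection with the closed space
$\bigcap_j\ran A^j$, which $A$ maps onto itself. It follows that every small complex number is an
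eigenvalue of $A$ of finite multiplicity. Each of these eigenspaces contains a joint eigenvector of
$T^*$, and the claim follows.

Take $\psi_0$ and $k$ from Lemma 3.3 and $M_0$ from Lemma 3.4, and put $c=\dim M_0$. Choose joint
eigenvectors $\xi_1,\dots,\xi_c$ of $T^*$ with distinct nonzero eigenvalues $\mu_1,\dots,\mu_c\in\C^2$.
Choose a polynomial $q$ that vanishes at these points but not at the origin. Lemma 3.4, applied to
$q\psi_0$, gives a map $\psi=q\psi_0+w^ke$, which is good by Lemma 3.3(a). Let
$X'=E/\psi(M)\cong X\oplus\C^c$.

The functional $(x,u)\mapsto\xi_j(x)$ on $E$ vanishes on $M$ and on $qE$, hence on $\psi(M)$. So it
defines a bounded joint eigenvector of $T'^*$ with eigenvalue $\mu_j$. These $c$ functionals are
linearly independent. Let $X_1$ be the intersection of their kernels with the submodule $\m^lX'$ of
Lemma 3.3(b). It is a closed submodule of finite codimension at least $c$. The quotient $\m^lX'/X_1$
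is finite dimensional and supported away from the origin, so $X_1$ is invertible. This proves the
theorem.

\st{Corollary 3.1} Let $T$ be a Fredholm pair with $s(T)=0$, where $s$ is squarefree and $s(0)=0$.
Then $T$ has an invertible finite rank perturbation if and only if $\ind g(T)=0$ whenever $(s,g)$ is
admissible.

{\bf Proof.} Condition (A) holds with $p=s$, and $\ind T=0$ by Lemma 2.1(a).

\heading{4. COMPACT PERTURBATIONS}

We return to an arbitrary $n\ge2$. The approximation numbers of an operator are
$a_j(K)=\inf\{\|K-F\|:\operatorname{rank}F<j\}$; on a Hilbert space they are the singular values. For a
tuple put $a_j(K)=\max_ia_j(K_i)$ and $T^m=(T_1^m,\dots,T_n^m)$. We give Koszul complexes the
$\ell^1$ norm in the basis of forms. A complex with differential $\delta$ is {\em exact with constant}
$\kappa$ if every cocycle $y$ equals $\delta x$ for some $x$ with $\|x\|\le\kappa\|y\|$.

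\st{Lemma 4.1} Let $\delta$ and $\delta_1$ be differentials on the same graded Banach space, with
$\delta$ exact with constant $\kappa$. Suppose that $\delta_1-\delta=F+Q$, where $F$ and $Q$ have degree
one, $\operatorname{rank}F\le r$ and $\|Q\|\le1/(5\kappa)$. If $F=0$, then $\delta_1$ is exact with
constant $3\kappa$. In general, every finite dimensional cohomology space of $\delta_1$ has dimension at
most $3r$.

{\bf Proof.} Let $\delta_1y=Fy=0$ and $\|y\|=1$. Then $\delta y=-Qy$, so $\delta y=\delta y_1$ with
$\|y_1\|\le1/5$. Next, $y-y_1=\delta x$ with $\|x\|\le6\kappa/5$. Therefore
\begin{equation}
\|y-\delta_1x+Fx\|=\|y_1-Qx\|\le1/2 .
\end{equation}
If $F=0$, iteration gives the first assertion.

In general, let $B\subset Z$ be the coboundaries and cocycles of $\delta_1$ in a degree where $Z/B$ is
finite dimensional. In the Banach space $Z+\ran F$, the subspace $Z_0=Z\cap\ker F$ has codimension at
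most $2r$. By (6), every unit vector of $Z_0$ is within $1/2$ of the closed subspace $W=B+\ran F$. So
every unit vector of $W^\perp$ is within $1/2$ of $Z_0^\perp$. By the theorem on the gap between
subspaces [7, Ch.~IV, \S2], this implies $\dim W^\perp\le\dim Z_0^\perp\le2r$. Hence $\dim Z/B\le3r$.

\st{Lemma 4.2} If $T$ is invertible, there is $C$ such that the Koszul complex of $T^m$ is exact with
constant $C^m$ for all $m\ge1$.

{\bf Proof.} Give $X\otimes R/(z_1^m,\dots,z_n^m)$ the norm
$\|\sum x_\alpha z^\alpha\|=\sum\varepsilon^{|\alpha|}\|x_\alpha\|$. The Koszul complex of $T$ on this
space is exact with a constant independent of $m$ and $\varepsilon$. By Lemma 4.1, for a fixed small
$\varepsilon$ the complex of $T-z$ is also exact with a constant independent of $m$.

The complex of $T^m$ is a retract of the latter. In one variable, the inclusion and the retraction are
\[
\begin{array}{lll}
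\mbox{degree }0:& x\mapsto\sum_{a<m}T^{m-1-a}x\,z^a, & \sum x_az^a\mapsto x_{m-1},\\[3pt]
\mbox{degree }1:& y\mapsto y, & \sum y_az^a\mapsto\sum T^ay_a .
\end{array}
\]
In $n$ variables we take the tensor products of these maps over the polynomials in $T$. Their norms grow
at most exponentially in $m$, and the lemma follows.
\medskip

The next lemma is essentially due to Eschmeier [2]. We use the following local model (see
[3, Chs.~9, 10] and [8]). If $T$ is Fredholm, then on a neighborhood $U$ of the origin there is a
holomorphic family $P(z)$ of bounded complexes of finite dimensional spaces, with a holomorphic family of
chain maps from $P(z)$ to the Koszul complex of $T-z$ that induce isomorphisms in cohomology. In
particular the sets $Z_p=\{z\in U:H^p(T-z)\ne0\}$ are analytic, and so is their union $\sigma(T)\cap U$.

\st{Lemma 4.3} Let $T$ be Fredholm, and let $\sigma(T)$ have dimension $d$ at the origin. Every
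neighborhood of the origin contains a point $\lambda$ such that, for some $p$ and $c>0$,
\[
cm^d\le\dim H^p((T-\lambda)^m)<\infty,\qquad m\ge1 .
\]

{\bf Proof.} Shrink $U$ so that $\sigma(T)\cap U$ has dimension $d$. Let $p$ be the largest integer with
$\dim Z_p=d$. Choose a point $\lambda$ where $Z_p$ has dimension $d$ and which lies in no $Z_{p'}$ with
$p'>p$. Let $J_m$ be generated by the $(z_i-\lambda_i)^m$.

By induction on the length of ${\cal O}_\lambda/J_m$, the chain map above induces isomorphisms in
cohomology modulo $J_m$. Modulo $J_m$, the complex of $T-z$ computes $\Tor^R(R/J_m,X)$, which is the
cohomology of $(T-\lambda)^m$. Near $\lambda$ the complex $P$ is split exact in degrees above $p$. So
$H^p((T-\lambda)^m)\cong N/J_mN$, where $N$ is the stalk at $\lambda$ of the $p$-th cohomology sheaf of
$P$, and the support of $N$ is the germ of $Z_p$. Since $J_m$ lies in the $m$-th power of the maximal
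ideal, the estimate follows from the Hilbert--Samuel theorem.

\st{Theorem 4.1} Let $T$ be a commuting Fredholm n-tuple on a Banach space, and suppose that $\sigma(T)$
has dimension $d\ge2$ at the origin. If $T+K$ is commuting and invertible, there is $C$ such that
\[
a_j(K)\ge\exp(-Cj^{1/(d-1)}),\qquad j\ge1 .
\]
For every $d$ with $2\le d\le n$ there are such $T$ and $K$ on a Hilbert space with
$a_j(K)\le\exp(1-j^{1/(d-1)})$.

{\bf Proof.} Put $T'=T+K$. Choose $\lambda\notin\sigma(T')$ as in Lemma 4.3 and translate it to the origin.
Approximate $K_i$ by an operator of rank less than $j$ in the identity
\[
T_i'^m-T_i^m=\sum_{a<m}T_i'^aK_iT_i^{m-1-a}.
\]
Together with Lemma 4.2, this gives a constant $C_1>1$ with the following property. If
$a_j(K)<C_1^{-m}$, then Lemma 4.1 applies to the Koszul complexes of $T'^m$ and $T^m$ with $r=n2^nmj$,
and so $cm^d\le3n2^nmj$. Let $m$ be the least positive integer for which this inequality fails. Then
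$m=O(j^{1/(d-1)})$ and $a_j(K)\ge C_1^{-m}$, as required.

For the example, let $L$ and $V$ be the shifts of Section 1, and let $D$ be the diagonal operator with
$De_k=e^{-1}e_k$ for $k\ge0$ and $De_k=e_k$ for $k<0$. Let $M_2,\dots,M_d$ be the coordinate
multiplications on the Hardy space $H^2({\bf D}^{d-1})$, and put $Qz^\alpha=e^{-|\alpha|}z^\alpha$. On
$\ell^2({\bf Z})\otimes H^2({\bf D}^{d-1})$ define
\[
T_1=V\otimes1,\qquad T_i=D\otimes M_i\quad(2\le i\le d),\qquad K_1=(L-V)\otimes Q,
\]
and let all other $T_i$ and $K_i$ be zero. Since $QM_i=e^{-1}M_iQ$, both $T$ and $T+K$ commute. The
singular values of $K_1$ are the numbers $e^{-|\alpha|}$, which satisfy the stated bound.

The pair of summands $k\ge0$ and $k<0$ reduces $T$, and on the first of them $T_1,\dots,T_d$ are nonzero
multiples of the coordinate shifts of $H^2({\bf D}^d)$. So $\sigma(T)$ has dimension $d$ at the origin.
The only cohomology of $(T_2,\dots,T_d)$ is $\ell^2({\bf Z})\otimes1$, in the top degree, and $T_1+K_1$ acts
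there as $L$. By (1), $T+K$ is invertible. Since $K$ is compact, $T$ is Fredholm.

\st{Corollary 4.1} Let ${\cal J}$ be a proper two-sided ideal of operators on a separable infinite
dimensional Hilbert space, and let $2\le d\le n$. Some Fredholm n-tuple whose spectrum has dimension $d$ at
the origin can be made invertible by a perturbation from ${\cal J}$ if and only if ${\cal J}$ contains the
diagonal operator with entries $\exp(-j^{1/(d-1)})$.

{\bf Proof.} The sequences of singular values of operators in ${\cal J}$ are closed under sums, under
domination, and under repeating each term a fixed number of times. The last operation absorbs the constant
$C$ in Theorem 4.1.
\medskip

We end with three examples. The first two show that neither (A) nor (B) can be dropped from Theorem 3.1,
and that neither is necessary for compact perturbations. The third shows that for triples an index on a
kernel can obstruct compact perturbations too.

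\st{Example 4.1} Let $h$ be a transcendental entire function with $h(0)=0$, and let $T=(V,h(V))$. For
$f\ne0$ the kernels of $f(T)$ and $f(T^*)$ are finite dimensional, so (B) holds for both pairs. Also
$\ind T=0$. But $\sigma(T)$ is a piece of the graph of $h$, so by Corollary 1.1 no finite rank perturbation
is invertible. The pair $(L,h(L))$ is an invertible compact perturbation. Since $L^k-V^k$ has rank at most
$k$, a suitable choice of $h$ makes the approximation numbers of $h(L)-h(V)$ decrease as fast as we wish.

\st{Example 4.2} On a Hilbert space with orthonormal basis $e_k,e_k'$, $k\in{\bf Z}$, let $T_1=V\oplus V$.
Let $T_2e_k=e_k'$ for $k\ge0$, and let $T_2$ vanish on the other basis vectors. Then $T_2^2=0$, so $\ind T=0$
and (A) holds for $T$ and $T^*$. But $T_1|\ker T_2$ has index $1$, so no finite rank perturbation is
invertible. Put $t_k=1$ for $k\ge0$ and $t_k=1/|k|$ for $k<0$. The formulas
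\[
T_1'e_k=e_{k+1},\quad T_1'e_k'=\frac{t_{k+1}}{t_k}e_{k+1}',\quad T_2'e_k=t_ke_k',\quad T_2'e_k'=0
\]
define a commuting compact perturbation of $T$ with $T_1'$ invertible.

\st{Example 4.3} Let $T_i=M_i\oplus M_i^*$, where $M_1,M_2,M_3$ are the coordinate shifts on
$H^2({\bf D}^3)$. The spectrum of $T$ is the closed tridisk, and $T-\lambda$ is Fredholm of index zero
throughout its interior. Yet every commuting compact perturbation $T'$ has nonzero joint kernel.

Indeed, the Koszul complex of $(T_2,T_3)$ has closed ranges and is exact in degree one, so its Laplacian in
that degree is invertible. The corresponding Laplacian of $(T_2',T_3')$ is then Fredholm, and
$H^1(T_2',T_3')$ is finite dimensional. Thus the first differentials $\delta$ and $\delta'$ of the two pairs
both have closed range. Their kernel projections are given by one continuous function of $\delta^*\delta$ and
of $\delta'^*\delta'$, so they differ by a compact operator. It follows that $T_1'|\ker\delta'$ has the same
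index as $T_1|\ker\delta$. The latter is the backward shift, of index $1$, so $T_1'$ is not injective on
$\ker T_2'\cap\ker T_3'$.
\bigskip

{\bf Bibliography}

[1] Curto, R., {\em Problems in multivariable operator theory}, Contemporary Math. 120 (1991), 15--17;

[2] Eschmeier, J., {\em Fredholm spectrum and growth of cohomology groups}, Studia Math. 186 (2008),
237--249;

[3] Eschmeier, J. and Putinar, M., {\em Spectral Decompositions and Analytic Sheaves}, Oxford University
Press, 1996;

[4] Gelca, R., {\em Compact perturbations of Fredholm n-tuples}, Proc. Amer. Math. Soc. 122 (1994),
195--199; arXiv:funct-an/9604005;

[5] Gelca, R., {\em Compact perturbations of Fredholm n-tuples, II}, arXiv:funct-an/9604007;

[6] Kaad, J. and Nest, R., {\em A transformation rule for the index of commuting operators},
arXiv:1208.1862;

[7] Kato, T., {\em Perturbation Theory for Linear Operators}, Springer, 1966;

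[8] Levy, R., {\em On the Fredholm and Weyl spectrum of several commuting operators},
arXiv:math/0509184;

[9] Liv\v sic, M. S., Kravitsky, N., Markus, A. S. and Vinnikov, V., {\em Theory of Commuting
Nonselfadjoint Operators}, Kluwer, 1995;

[10] Taylor, J. L., {\em A joint spectrum for several commuting operators}, J. Funct. Anal. 6 (1970),
172--191;

[11] Taylor, J. L., {\em The analytic functional calculus for several commuting operators}, Acta Math. 125
(1970), 1--38.

\end{document}
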